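\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\PGL}{\mathbb{P}GL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\mw}{mw}

\begin{document}

\title{Short proofs of two theorems on $\PGL$ orbits in tree varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give short proofs of the two main theorems of Coskun, Eken and Yun on tree varieties: the classification of those with finitely many $\PGL$ orbits, and the criterion $k_1+k_2\neq n$ for $F(k_1,k_2;n)^3$ to have a dense orbit. We derive both from one finiteness statement, proved by linear algebra following an argument of Ringel. We use neither the Magyar--Weyman--Zelevinsky classification, which we recover, nor Kac's theorem.
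\end{abstract}
\maketitle

\section{Introduction}

In this paper, we reprove the two main theorems of Coskun, Eken and Yun \cite{CEY} by a single method. The first lists the tree varieties with finitely many orbits and extends the theorem of Magyar, Weyman and Zelevinsky \cite{MWZ} on products of flag varieties. The second decides when three general two-step flags of the same type have no moduli. The ground field is algebraically closed, and its characteristic is unrestricted.

\subsection{Tree varieties}
Let $T$ be a finite tree with root $r$, vertex set $V(T)$ and edge set $E(T)$. We orient every edge $(s,t)$ towards the root, from its source $s$ to its target $t$. A {\em leaf} is a vertex with no incoming edge, and a {\em fork} is a vertex with at least two.

\begin{definition}
A {\em dimension vector} is a function $d\colon V(T)\to\ZZ_{\geq 0}$ with $d(s)\leq d(t)$ for all $(s,t)\in E(T)$. Given a vector space $W$ of dimension $d(r)$, let $F(T,d)$ be the variety of families of subspaces $W_v\subset W$ with $\dim W_v=d(v)$ for all vertices and $W_s\subset W_t$ for all edges. A {\em tree variety} is a variety $F(T,\phi)$ where $\phi$ takes positive values and increases strictly along the edges. We then write $n=\phi(r)$.
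\end{definition}

\begin{definition}
Suppose $T$ has at least two leaves. Follow the edges from a leaf $s_1$ until the first fork $t$, say $s_1\to\cdots\to s_\ell\to t$. The chain $B=(s_1,\dots,s_\ell)$ is a {\em branch} of {\em length} $\ell$. Its {\em width vector} with respect to $d$ is
\[
w_B(d)=\big(d(s_1),\ d(s_2)-d(s_1),\ \dots,\ d(t)-d(s_\ell)\big).
\]
This vector has $\ell+1$ entries, with sum $d(t)$. For a tree variety $F(T,\phi)$, the {\em minimum width} $\mw(B)$ is the least entry of $w_B(\phi)$.
\end{definition}

\subsection{Results} We state the two theorems and then compare the proofs.

\subsubsection{Finiteness of orbits}

\begin{theorem}[{\cite[Theorem 1.10]{CEY}}]\label{thm-finite}
The number of $\PGL(n)$ orbits in a tree variety $F(T,\phi)$ is finite exactly in the following cases.
\begin{enumerate}
\item The tree has one or two leaves.
\item The tree has three leaves, and its branches $B_1,B_2,B_3$, of lengths $\ell_1\leq\ell_2\leq\ell_3$, satisfy $\ell_1=1$ and one of the conditions
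\begin{enumerate}
\item $\ell_2=1$;
\item $\ell_2=2$ and $\ell_3\leq 4$;
\item $\ell_2=2$, $\ell_3\geq 5$, and either $\mw(B_1)=2$ or $\mw(B_2)=1$;
\item $\mw(B_1)=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{CEY} excludes the other trees by building cross-ratios case by case. For finiteness with three leaves it appeals to \cite{MWZ}, and the authors note that the whole theorem can be reduced to that paper. In turn, \cite{MWZ} rests on Kac's theorem on indecomposable representations of arbitrary quivers \cite{Kac}, as does the recent related work of Fresse and Nishiyama \cite{FN}. Drozd and Kubichka \cite{DK} prove a finiteness criterion for all posets without Kac's theorem, using differentiation of posets and a case analysis.

\subsubsection{Density of orbits}
A tree variety is called {\em dense} or {\em sparse} according to whether or not it has a dense orbit. For a vertex $v$, let $T^v$ be the subtree formed by $v$ and the vertices with a directed path to $v$. The variety is {\em trivially sparse} if $\dim F(T^v,\phi|_{T^v})\geq\phi(v)^2$ for some $v$. The cube of the flag variety $F(k_1,k_2;n)$ is the tree variety with three branches of length $2$ meeting at the root.

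\begin{theorem}[{\cite[Theorem 1.18]{CEY}}]\label{thm-dense}
Let $0<k_1<k_2<n$ and $X=F(k_1,k_2;n)^3$. Then $X$ is dense exactly when $k_1+k_2\neq n$, and $X$ is trivially sparse exactly when $(k_1,k_2)=(n/3,2n/3)$.
\end{theorem}

In \cite{CEY}, this is deduced from several reduction lemmas and the classification of dense products of at most four Grassmannians \cite{CHZ}. Density questions for three flags can also be translated into questions about quivers (see \cite{Ressayre}). Here the quiver has type $\widetilde E_6$, but we will not need its representation theory.

Our approach to both theorems is Proposition \ref{prop-key}: the configurations in which every nonzero subspace has positive Tits form make up finitely many orbits. In the cases listed in Theorem \ref{thm-finite}, every configuration has this property. In Theorem \ref{thm-dense}, the general configuration has it when $k_1+k_2<n$. Apart from linear algebra and dimension counts, the only result we quote is the Krull--Schmidt theorem.

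Several ingredients are borrowed. Lemma \ref{lem-brick} adapts Ringel's argument on bricks \cite{Ringel}, in the form used to prove Gabriel's theorem in \cite[\S\S 2, 5]{CB}. For products of flag varieties, Corollary \ref{cor-criterion} is \cite[Proposition 3.3]{MWZ}. The proof of its easy direction, the four test vectors in \S\ref{sec-finite} and the method of estimating sums of squares also come from \cite{MWZ}. The incidence count in \S\ref{sec-dense} is of the kind used by Schofield \cite{Schofield}. What we add is the observation that Ringel's argument needs positivity only on the subspaces of one configuration, with their induced structure. It can therefore replace both Kac's theorem and the reduction lemmas. We also work on $T$ directly, with no reduction to products of flag varieties.

\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we introduce configurations and the Tits form. In \S\ref{sec-positive}, we prove the finiteness statement. We deduce Theorem \ref{thm-finite} in \S\ref{sec-finite} and Theorem \ref{thm-dense} in \S\ref{sec-dense}.

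\section{Preliminaries}\label{sec-prelim}

In this section, we fix our language and record two formulas.

\subsection{Configurations}
A {\em configuration} is a finite-dimensional vector space $M$ with subspaces $M_v$, $v\in V(T)$, such that $M_r=M$ and $M_s\subset M_t$ for every edge $(s,t)$. A {\em morphism} $M\to M'$ is a linear map sending each $M_v$ into $M'_v$. Thus the $\GL(d(r))$ orbits in $F(T,d)$ are the isomorphism classes of configurations with dimension vector $d$. We always regard a subspace $N\subset M$ as a configuration by setting
\[
N_v=N\cap M_v .
\]

Direct sums are formed vertex by vertex, and an idempotent endomorphism splits a configuration into its image and kernel. The projections onto the generalized eigenspaces of an endomorphism $\theta$ are polynomials in $\theta$. Hence every endomorphism of an indecomposable configuration is a scalar plus a nilpotent endomorphism.

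Configurations are the representations of the quiver $T$ whose maps are injective. By the Krull--Schmidt theorem, the indecomposable direct summands of a finite-dimensional representation are unique up to order and isomorphism. In particular, $M\oplus P\cong M'\oplus P$ implies $M\cong M'$.

A dimension vector $e$ is a {\em summand} of $d$ if $d-e$ is also a dimension vector. In that case $w_B(e)\leq w_B(d)$ entrywise for each branch $B$. The dimension vector of a subspace $N\subset M$ is a summand of that of $M$, because the difference records the dimensions of the subspaces $(M_v+N)/N$ of $M/N$.

\subsection{The Tits form}
Choosing the subspaces one at a time, starting from the root, exhibits $F(T,d)$ as a tower of Grassmannian bundles. It is therefore nonempty and irreducible, of dimension $\sum_{(s,t)}d(s)(d(t)-d(s))$. Every vertex other than $r$ is the source of exactly one edge, so the {\em Tits form} $q$ satisfies
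\begin{equation}\label{eq-tits}
q(d):=\sum_{v}d(v)^2-\sum_{(s,t)}d(s)d(t)=d(r)^2-\dim F(T,d).
\end{equation}
We write $q(M)$ for the value of $q$ on the dimension vector of $M$.

Let $L$ be the number of leaves, and let $\iota(v)$ be the number of edges with target $v$. List the forks, writing each fork $v$ exactly $\iota(v)-1$ times. Since $\sum_v(1-\iota(v))=|V(T)|-|E(T)|=1$, the list has $L-1$ terms $t_1,\dots,t_{L-1}$. Set
\[
S(d)=\sum_{s\text{ a leaf}}d(s)^2+\sum_{(s,t)}\big(d(t)-d(s)\big)^2,
\]
which is positive for $d\neq0$. Then
\begin{equation}\label{eq-squares}
2q(d)=S(d)+d(r)^2-\sum_{i=1}^{L-1}d(t_i)^2 .
\end{equation}
Indeed, the mixed terms agree. On the right, the edges and the term $d(r)^2$ contribute $\iota(v)+1$ to the coefficient of $d(v)^2$, while the leaves and forks contribute $1-\iota(v)$.

\section{Positive configurations}\label{sec-positive}

In this section, we prove the statement on which both theorems depend.

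\begin{definition}
A configuration $M$ is {\em positive} if $q(N)\geq1$ for every nonzero subspace $N\subset M$, including $M$ itself.
\end{definition}

Subspaces of a positive configuration, and in particular its direct summands, are again positive.

\begin{lemma}\label{lem-brick}
Every endomorphism of a positive indecomposable configuration $M$ is a scalar.
\end{lemma}

\begin{proof}
We use induction on $\dim M$. If the lemma fails for $M$, then $M$ has a nonzero nilpotent endomorphism. Choose one, $\theta$, of least rank. Then $\theta^2=0$, so $K=\ker\theta$ is a proper subspace containing $\theta(M)$. Decompose $K$ into indecomposables, and choose one of them, $N$, whose projection $p\colon K\to N$ satisfies $\psi:=p\theta\neq0$. As $\psi(M)\subset N\subset K\subset\ker\psi$, the map $\psi$ is a nilpotent endomorphism of $M$. The minimality of $\theta$ gives $\ker\psi=K$.

Writing $\Lin$ for the space of all linear maps, consider
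\[
\delta\colon\bigoplus_v\Lin(N_v,N_v)\longrightarrow\bigoplus_{(s,t)}\Lin(N_s,N_t),\qquad (f_v)\longmapsto\big(f_t|_{N_s}-f_s\big).
\]
Its kernel is the space of endomorphisms of the configuration $N$, which has dimension $1$ by induction. The dimension of its source exceeds that of its target by $q(N)\geq1$. Hence $\delta$ is surjective.

For each vertex $v$, extend $p|_{K_v}$ to a linear map $g_v\colon M_v\to N_v$. For each edge $(s,t)$, the map $g_t|_{M_s}-g_s\colon M_s\to N_t$ vanishes on $K_s$, which is the kernel of $\psi\colon M_s\to N_s$. So there is a linear map $h_{st}\colon N_s\to N_t$ with
\[
g_t|_{M_s}-g_s=h_{st}\,\psi|_{M_s}.
\]
Choose $(f_v)$ with $\delta((f_v))=(h_{st})$, and set $\pi_v=g_v-f_v\psi\colon M_v\to N_v$. Then $\pi_t|_{M_s}=\pi_s$ for every edge, so $\pi_r\colon M\to N$ is a morphism. It agrees with $p$ on $K$, so it is the identity on $N$. Thus $N$ is a nonzero proper direct summand of $M$, a contradiction.
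\end{proof}

\begin{proposition}\label{prop-key}
For every dimension vector $d$, the positive configurations in $F(T,d)$ form finitely many orbits.
\end{proposition}

\begin{proof}
Let $M$ be positive and indecomposable, with dimension vector $e$. By Lemma \ref{lem-brick}, its stabilizer in $\GL(M)$ consists of the scalars. By \eqref{eq-tits}, its orbit has dimension
\[
e(r)^2-1\geq e(r)^2-q(e)=\dim F(T,e).
\]
Orbits are locally closed and $F(T,e)$ is irreducible, so this is the unique open orbit. Hence $e$ determines $M$ up to isomorphism. Every positive configuration is a direct sum of positive indecomposables, and $d$ is a sum of nonzero dimension vectors in only finitely many ways.
\end{proof}

\begin{corollary}\label{cor-criterion}
The variety $F(T,d)$ has finitely many orbits if and only if $q(e)\geq1$ for every nonzero summand $e$ of $d$.
\end{corollary}

\begin{proof}
If the inequalities hold, then every point of $F(T,d)$ is positive and Proposition \ref{prop-key} applies. Suppose instead that $q(e)\leq0$ for a nonzero summand $e$. Then $\dim F(T,e)>\dim\PGL(e(r))$ by \eqref{eq-tits}, so $F(T,e)$ contains infinitely many pairwise non-isomorphic configurations. Their direct sums with a fixed point of $F(T,d-e)$ remain non-isomorphic by Krull--Schmidt.
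\end{proof}

\begin{remark}
It matters that positivity is tested only on the induced configurations $N_v=N\cap M_v$, and not on all subrepresentations of the quiver. A hyperplane and two full flags in a $4$-dimensional space have finitely many orbits, yet shrinking the hyperplane to a $2$-dimensional subspace gives a subrepresentation with $q=0$. This example is Ringel's \cite[Remark 3.4]{MWZ}.
\end{remark}

\section{Tree varieties with finitely many orbits}\label{sec-finite}

In this section, we check the inequalities of Corollary \ref{cor-criterion}. We write $\|x\|^2$ for the sum of the squares of the entries of $x$. If $x$ has $k$ nonnegative integer entries with sum $m$, then
\begin{equation}\label{eq-estimates}
\|x\|^2\geq m^2/k\qquad\text{and}\qquad\|x\|^2\geq m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
We treat the two directions in turn.

\subsection*{Step 1: The listed trees have finitely many orbits}
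Let $e$ be a nonzero summand of $\phi$. We must show that $q(e)>0$. The largest value of $e$ is $e(r)$. So if $L\leq2$, then \eqref{eq-squares} gives $2q(e)\geq S(e)>0$.

If $L=3$, it gives $2q(e)\geq S(e)-m^2$, where $m=\min(e(t_1),e(t_2))$. We may assume that $m\geq1$. Each of the three width vectors $w_{B_i}(e)$ has sum at least $m$. Lower their entries to obtain nonnegative integer vectors $a,b,c$, each with sum exactly $m$. They are bounded entrywise by $w_{B_1}(\phi)$, $w_{B_2}(\phi)$ and $w_{B_3}(\phi)$, respectively, and
\[
S(e)\geq\sigma:=\|a\|^2+\|b\|^2+\|c\|^2 .
\]
It suffices to prove that $\sigma>m^2$. The vector $a$ has two entries, and we apply \eqref{eq-estimates}.
\begin{itemize}
\item In cases (a) and (b), we have $\sigma\geq\big(\frac12+\frac1{\ell_2+1}+\frac1{\ell_3+1}\big)m^2>m^2$.
\item If $a$ has an entry at most $1$, then $\sigma\geq(m-1)^2+m+m>m^2$.
\item If $\ell_2=2$ and $a$ has an entry equal to $2$, then
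\[
\sigma\geq4+(m-2)^2+\tfrac13m^2+m=m^2+\tfrac13\big(m-\tfrac92\big)^2+\tfrac54>m^2.
\]
\item If $\ell_2=2$ and $b$ has an entry at most $1$, then
\[
\sigma\geq\tfrac12m^2+\tfrac12(m-1)^2+m>m^2.
\]
\end{itemize}
The second item covers case (d), and the last three together cover case (c).

\subsection*{Step 2: The remaining trees have infinitely many orbits}
Now $L\geq3$. Suppose we are given $h\geq1$ and, for each branch $B$, a nonnegative integer vector $u_B\leq w_B(\phi)$ with sum $h$. Let $e$ be the dimension vector that equals $h$ off the branches and has $w_B(e)=u_B$. Then $\phi-e$ is nonnegative at the leaves and nondecreasing along the edges, so $e$ is a summand of $\phi$. By \eqref{eq-squares},
\[
2q(e)=\sum_B\|u_B\|^2-(L-2)h^2 .
\]
In the following choices, the vectors $u_B$ are padded with zeros as needed.

If $L\geq4$, take $h=2$ and $u_B=(1,1)$ for all $B$. Then $q(e)=4-L\leq0$. If $L=3$ and the tree is not on the list, then it falls under one of the rows below.
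\[
\begin{array}{l|c|c|c|c}
\text{conditions}&h&u_{B_1}&u_{B_2}&u_{B_3}\\ \hline
\ell_1\geq2&3&(1,1,1)&(1,1,1)&(1,1,1)\\ \hline
\ell_1=1,\ \ell_2\geq3,\ \mw(B_1)\geq2&4&(2,2)&(1,1,1,1)&(1,1,1,1)\\ \hline
\ell_1=1,\ \ell_2=2,\ \ell_3\geq5,&6&(3,3)&(2,2,2)&(1,1,1,1,1,1)\\
\mw(B_1)\geq3,\ \mw(B_2)\geq2&&&&
\end{array}
\]
In each row $\sum_B\|u_B\|^2=h^2$, so $q(e)=0$. Corollary \ref{cor-criterion} completes the proof.
\end{proof}

\section{Triples of two-step flags with a dense orbit}\label{sec-dense}

In this section, we apply Proposition \ref{prop-key} to the general point of $X=F(k_1,k_2;n)^3$. We write a point of $X$ as three flags $U_i\subset V_i\subset W$, for $1\leq i\leq3$.

\begin{proof}[Proof of Theorem \ref{thm-dense}]
We first find the possible obstructions to positivity.

\subsection*{Step 1: The dimension vectors with $q\leq0$}
Let $e$ be a nonzero dimension vector with $e(r)=m$, and let $x_1,\dots,x_9$ be the entries of its three width vectors. Their sum is $3m$, so \eqref{eq-squares} becomes
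\[
2q(e)=\sum_{i=1}^9x_i^2-m^2=\sum_{i=1}^9\Big(x_i-\frac m3\Big)^2 .
\]
Hence $q(e)\leq0$ exactly when $m=3j$ for an integer $j\geq 1$ and $e$ takes the values $j,2j$ on each branch.

For $v\neq r$, the variety of the subtree $T^v$ is a point or a Grassmannian, of dimension less than $\phi(v)^2$. So by \eqref{eq-tits}, $X$ is trivially sparse exactly when $q(\phi)\leq0$, that is, when $(k_1,k_2)=(n/3,2n/3)$.

\subsection*{Step 2: If $k_1+k_2\neq n$, then $X$ is dense}
Passing to annihilators in $W^*$ preserves density and replaces $(k_1,k_2)$ by $(n-k_2,n-k_1)$. We may therefore assume that $k_1+k_2<n$. By Step 1, if a point of $X$ is not positive, then for some $1\leq j\leq n/3$ there is a subspace $N\subset W$ with
\begin{equation}\label{eq-incidence}
\dim N=3j,\qquad\dim(N\cap V_i)=2j,\qquad\dim(N\cap U_i)=j\qquad(1\leq i\leq3).
\end{equation}

In the Grassmannian $G(k,n)$, the subspaces meeting a fixed $l$-dimensional subspace in dimension exactly $p$ form a locus which is empty or has codimension $p(n-k-l+p)$. Fix $N$, and apply this first to $V_i\subset W$ and then to $U_i\subset V_i$. Each of the three flags is confined to a locus which is empty or has codimension
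\[
2j(n-k_2-j)+j(k_2-k_1-j)=j(n-3j)+j(n-k_1-k_2).
\]
The subspace $N$ moves in a Grassmannian of dimension $3j(n-3j)$. Hence the variety of pairs, consisting of a point of $X$ and a subspace $N$ satisfying \eqref{eq-incidence}, has dimension at most
\[
\dim X-3j(n-k_1-k_2)<\dim X .
\]
The positive configurations thus contain a dense open subset of $X$. They form finitely many orbits by Proposition \ref{prop-key}. As $X$ is irreducible, one of these orbits is dense.

\subsection*{Step 3: If $k_1+k_2=n$, then $X$ is sparse}
Choose bases of $W$ and of the six subspaces. For $i\neq j$, let $D_{ij}$ be the determinant of the $n$ vectors in the bases of $U_i$ and $V_j$. Set
\[
\tau=\frac{D_{12}D_{23}D_{31}}{D_{13}D_{21}D_{32}} .
\]
For $n=3$, this is the familiar triple ratio of three flags (see \cite{FG}). Each subspace occurs once in the numerator and once in the denominator, and $g\in\GL(W)$ multiplies both by $(\det g)^3$. So $\tau$ does not depend on the bases and is an invariant rational function on $X$. A dense orbit would force it to be constant.

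At a general point of $X$, all six determinants are nonzero, so $\tau\neq0$. Moreover, $V_1\cap V_2\neq0$ because $2k_2>n$, and the general $V_3$ does not contain this intersection. Choose $x\in V_1\cap V_2$ outside $V_3$. Since $U_1\oplus V_3=W$, the subspace $V_1\cap V_3$ has codimension $k_1$ in $V_1$. Replace $U_1$ by a complement of $V_1\cap V_3$ in $V_1$ that contains $x$. Then $D_{13}$ stays nonzero and $D_{21},D_{32}$ are unchanged, while $D_{12}$ becomes zero. Thus $\tau$ also takes the value $0$, and $X$ is sparse.
\end{proof}

\begin{thebibliography}{MWZ}

\bibitem[CEY]{CEY} I. Coskun, D. Eken and C. Yun, {\em $\PGL$ orbits in tree varieties}, arXiv:2307.09265.

\bibitem[CHZ]{CHZ} I. Coskun, M. Hadian and D. Zakharov, {\em Dense PGL-orbits in products of Grassmannians}, J. Algebra {\bf 429} (2015), 75--102.

\bibitem[CB]{CB} W. Crawley-Boevey, {\em Lectures on representations of quivers}, Oxford, 1992, \url{https://www.math.uni-bielefeld.de/~wcrawley/quivlecs.pdf}.

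\bibitem[DK]{DK} Yu. A. Drozd and E. A. Kubichka, {\em Dimensions of finite type for representations of partially ordered sets}, arXiv:math/0404242.

\bibitem[FG]{FG} V. Fock and A. Goncharov, {\em Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES {\bf 103} (2006), 1--211.

\bibitem[FN]{FN} L. Fresse and K. Nishiyama, {\em Double flag varieties of Levi type with a finite number of orbits}, arXiv:2609.21092.

\bibitem[K]{Kac} V. G. Kac, {\em Infinite root systems, representations of graphs and invariant theory}, Invent. Math. {\bf 56} (1980), 57--92.

\bibitem[MWZ]{MWZ} P. Magyar, J. Weyman and A. Zelevinsky, {\em Multiple flag varieties of finite type}, Adv. Math. {\bf 141} (1999), 97--118.

\bibitem[Re]{Ressayre} N. Ressayre, {\em A cohomology free description of eigencones in type A, B and C}, arXiv:0908.4557.

\bibitem[Ri]{Ringel} C. M. Ringel, {\em Bricks in hereditary length categories}, Resultate Math. {\bf 6} (1983), 64--70.

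\bibitem[S]{Schofield} A. Schofield, {\em General representations of quivers}, Proc. London Math. Soc. (3) {\bf 65} (1992), 46--64.

\end{thebibliography}

\end{document}
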